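\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\BC}{\mathsf{B}}
\newcommand{\Ov}{\mathsf{O}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\wt}{\mathrm{wt}}

\title{The Optimal Redundancy Exponent of Coded Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much redundancy is needed to recover an $n$-bit message from $t$ traces of its encoding? We answer this up to a factor $1+o(1)$ in the exponent, for every constant deletion probability. Let $\err(m,t)$ be the least worst-case error probability of reconstructing an $m$-bit string from $t$ traces, and let $\rho(t)=\max_m 2^{-m}\err(m,t)$. The optimal redundancy is $n\rho(t)^{1+o(1)}+O(1)$ as $t\to\infty$, uniformly in $n$, and it is attained by codes with polynomial-time encoding and decoding. It follows that the $t$-trace deletion channel has capacity $1-\rho(t)^{1+o(1)}$, and that reconstruction of random strings has a threshold at length $\rho(t)^{-1+o(1)}$. The main tool is a way of splitting a trace, without markers, into independent traces of substrings.
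\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is obtained by deleting each bit independently with probability $d$. Trace reconstruction, introduced by Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}, asks how many independent traces determine the string. In \emph{coded trace reconstruction}, proposed by Cheraghchi, Gabrys, Milenkovic, and Ribeiro~\cite{CGMR19}, the string is a codeword, and one seeks efficient codes that need both little redundancy and few traces. This paper identifies the exponent of the best possible tradeoff.

\paragraph{Motivation}
In DNA-based storage, redundancy is paid for during synthesis and traces are paid for during sequencing. The number of traces grows very slowly as the relative redundancy shrinks. Bounds that look close in terms of traces can therefore be far apart in terms of redundancy, so we fix the number of traces and ask for the redundancy.

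\subsection{Related work}

For every constant $d$, the marker-based codes of~\cite{CGMR19} have redundancy $O(n/\log n)$ and use $\exp(O(\log^{2/3}n))$ traces. For small $d$, that paper reduces the number of traces to $\mathrm{poly}(\log n)$, and also obtains redundancy $O(\log n)$ with $\mathrm{poly}(n)$ traces. Brakensiek, Li, and Spang~\cite{BLS20} showed that the number of traces needed at rate $1-\eps$ lies, up to a factor $O(\log(1/\eps))$, between the numbers needed for random strings of lengths $\tilde\Omega(\eps^{-1/2})$ and $\tilde O(\eps^{-1})$. Their encoder runs in polynomial time when $\eps=\Omega(\log\log n/\log n)$.

For random strings, Holden, Pemantle, Peres, and Zhai~\cite{HPPZ20} obtained $\exp(O(\log^{1/3}n))$ traces, and Rubinstein~\cite{Rub23} obtained $\exp(\tilde O(\log^{1/5}n))$. The latter gives codes using $\exp(\tilde O(\log^{1/5}(1/\eps)))$ traces. It comes from a reduction to a shifted variant of the worst-case problem, which loses a constant factor in the length and a power in the number of traces. In the other direction, McGregor, Price, and Vorotnikova~\cite{MPV14} and Holden and Lyons~\cite{HL20} transferred worst-case lower bounds to random strings. Our converse adapts their argument.

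In the worst case, Burudgunte, Valiant, and Wang~\cite{BVW26} proved that quasipolynomially many traces suffice. Recent preprints give an upper bound of $\exp(O((\log m)^3(\log\log m)^6))$ traces~\cite{OAI26a} and a lower bound of $m^{\Omega(\log\log m)}$ traces~\cite{OAI26b} for strings of length $m$ and constant $d$. Our main theorem uses none of these three results.

\subsection{Channel model}

The deletion probability $d\in(0,1)$ is a known constant, which we take to be rational when discussing running times. A code with redundancy $r$ encodes $n$-bit messages into $n+r$ bits. The decoder receives $t$ independent traces of the codeword and may be randomized. Its error probability is the maximum over messages.

Let $\err(m,t)$ be the minimum, over all functions of $t$ traces, of the largest probability of failing to output the input $u\in\bits^m$. Define
\[
\rho(t)=\max_{m\geq1}\,2^{-m}\err(m,t).
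\]
Thus $\rho(t)$ weighs the chance that a hard string occurs at a given place against the chance of misreading it. It is positive and tends to $0$.

\subsection{Our contributions}

\begin{thm}\label{thm:main}
Fix $d,\gamma\in(0,1)$. For all sufficiently large $t$ and all $n$, the following hold.
\begin{enumerate}
\item[(a)] For every integer $r\geq n\rho(t)^{1-\gamma}$, there is a code with redundancy at most $r$ that can be reconstructed from $t$ traces with error probability at most $\min(1/2,n^{-\gamma/7})$. Construction and encoding take deterministic time $\mathrm{poly}(n)$, and decoding takes time $\mathrm{poly}(n)$.
\item[(b)] Every code with redundancy $r$ that can be reconstructed from $t$ traces with error probability at most $1/2$ satisfies $r+1\geq n\rho(t)^{1+\gamma}$.
\end{enumerate}
\end{thm}

The encoder does not depend on $t$, and the polynomials depend only on $d$ and $\gamma$. Nothing is lost in the number of traces, and no constant factor is lost in the length of the hard strings. The latter loss alone would leave $r/n$ undetermined up to a fixed power.

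\begin{coro}\label{cor:cap}
Fix $d,\gamma\in(0,1)$ and let $t\to\infty$. The deletion channel with $t$ traces has capacity $1-\rho(t)^{1+o(1)}$. A uniformly random $n$-bit string can be reconstructed from $t$ traces with probability $1-o(1)$ if $n\leq\rho(t)^{-1+\gamma}$, and only with probability $o(1)$ if $n\geq\rho(t)^{-1-\gamma}$.
\end{coro}

We do not determine how fast $\rho(t)$ decays, since that is the open worst-case problem. Inserting the upper bound of~\cite{OAI26a} gives the following.

\begin{coro}\label{cor:num}
Fix $d\in(0,1)$. Let $r\geq1$, let $n/r$ be sufficiently large, and put $\lambda=\log\log(n/r)$. There is an efficiently encodable code with redundancy at most $r$ that can be efficiently reconstructed from $\exp(O(\lambda^3\log^6\lambda))$ traces.
\end{coro}

At the redundancy $n/\log n$ of~\cite{CGMR19}, this is $\exp((\log\log\log n)^{3+o(1)})$ traces for every $d$.

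Theorem~\ref{thm:main}(a) rests on three ideas.
\begin{itemize}
\item We cut a trace at a point \emph{sampled from the posterior distribution} of the true boundary. The sample need not be correct, yet the two pieces have the correct joint law. The task is to sample it without knowing the string.
\item This can be done inside every stretch that is not extremely compressible. Roughly speaking, an uncuttable stretch of length $m$ then has probability $2^{-(1-o(1))m}$, which matches the factor $2^{-m}$ in $\rho(t)$.
\item At the optimal redundancy, misreadings do occur. We repair them locally, so that one misreading does not cost a whole block.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} collects basic estimates. Section~\ref{sec:list} shows that few strings have similar traces, and Section~\ref{sec:split} uses this to split traces. Section~\ref{sec:codes} constructs the codes. Section~\ref{sec:converse} proves the converse and the corollaries, and Section~\ref{sec:open} lists open problems.

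\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Put $p=1-d$ and $x(a,b]=x_{a+1}\cdots x_b$. Logarithms are binary. Implied constants may depend on $d$ and on parameters declared fixed. A \emph{$q$-trace} retains each bit with probability $q$. The law of a trace of a finite string $u$ is $D_u$. For infinite $x$, the law of the first $\tau$ trace bits is $D_x^\tau$. Appending $0^\infty$ to a trace of $u$ gives a trace of $u0^\infty$.

For distributions $P,Q$, let
\[
\BC(P,Q)=\sum_z\sqrt{P(z)Q(z)},\qquad \Ov(P,Q)=\sum_z\min(P(z),Q(z))=1-\TV(P,Q),
\]
and $\Ov_t(P,Q)=\Ov(P^{\otimes t},Q^{\otimes t})$. We write $\BC(u,v)$ for $\BC(D_u,D_v)$, and likewise for the other quantities. ``Within $\eta$'' refers to $\TV$. We use the following standard facts. Randomized maps do not decrease $\BC$ or $\Ov$. Over products, $\BC$ is multiplicative and $\Ov$ is supermultiplicative. We have $\BC^2/2\leq\Ov\leq\BC$, and $H=\sqrt{1-\BC}$ is a metric with $H^2\leq\TV\leq\sqrt2H$.

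We also use Freedman's inequality~\cite{Fre75}. If a martingale starts at $0$, has increments bounded by $K$, and has total conditional variance at most $\sigma^2$, then its absolute value exceeds $\lambda$ with probability at most $2\exp(-\lambda^2/(2\sigma^2+2K\lambda))$.

\subsection{Distances between trace distributions}

\begin{lem}\label{lem:basic}
For finite strings:
\begin{enumerate}
\item[(a)] $\BC(u,v'v'')\leq\sum_{u=u'u''}\BC(u',v')\BC(u'',v'')$;
\item[(b)] $\BC(u,v)\leq2\exp\big(-\Omega((|u|-|v|)^2/(|u|+|v|))\big)$;
\item[(c)] if $|u|\neq|v|$, then $H^2(u,v)=\Omega(1/(|u|+1))$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $D_{v'v''}(z)=\sum_{z=z'z''}D_{v'}(z')D_{v''}(z'')$. For each such split of $z$, also $D_u(z)\leq\sum_{u=u'u''}D_{u'}(z')D_{u''}(z'')$. Subadditivity of the square root gives (a). Part (b) is Hoeffding's inequality for the length of the trace. For (c), the distribution functions of $\mathsf{Bin}(a,p)$ and $\mathsf{Bin}(a+1,p)$ differ at $j$ by $p\Pr[\mathsf{Bin}(a,p)=j]$, which is $\Omega((a+1)^{-1/2})$ at the mode. Larger differences of length only increase this gap.
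\end{proof}

The next lemma uses the generating function of~\cite{DOS17,NP17}.

\begin{lem}\label{lem:first}
For every small $\eps>0$ there is $c_\eps>0$ such that, if infinite strings $x,y$ first differ at position $j$, then $\TV(D_x^\tau,D_y^\tau)\geq c_\eps e^{-\eps j}-e^{-\eps\tau/2}$. In particular, distinct strings of equal length at most $L$ satisfy $\TV\geq2^{-o(L)}$.
\end{lem}
\begin{proof}
For $\xi\in I=[e^{-\eps},e^{-\eps/2}]$, put $\zeta=(\xi-d)/p\in(0,\xi]$. The statistic $(1-\zeta)\sum_iz_i\zeta^{i-1}$ of a trace $z$ lies in $[0,1]$ and has mean $(1-\zeta)p\sum_ax_a\xi^{a-1}$. Truncating $z$ lowers it by at most $\zeta^\tau$. Finally, $\max_{\xi\in I}|\sum_{a\geq0}c_a\xi^a|$ is continuous and positive on the compact set of $\{0,\pm1\}$-sequences with $c_0\neq0$, so it is bounded away from zero.
\end{proof}

\begin{lem}\label{lem:perturb}
If $P',Q'$ are within $\eta\leq1/(2t)$ of $P,Q$, respectively, and $1\leq j\leq t/2$, then
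\[
\Ov_t(P',Q')\leq t^{2j}\,\Ov_{t-2j}(P,Q)+4(t\eta)^j.
\]
\end{lem}
\begin{proof}
Write $P'\leq P+E$ and $Q'\leq Q+E'$, where $E,E'$ are measures of mass at most $\eta$, and expand both $t$-th powers. In each expansion, the terms with at least $j$ error factors have total mass at most $2(t\eta)^j$, and at most $t^j$ terms remain. Two remaining terms have overlap at most $\Ov_{t-2j}(P,Q)$, as we see by summing out $2j$ coordinates that include their error factors. Overlap is subadditive in each argument.
\end{proof}

\begin{lem}[{\cite[Theorem 1.1]{HL20}}]\label{lem:HL}
If $m\geq2$ and $\err(m,t)\leq\eps<1/2$, then $t=\Omega(\log(1/\eps)\,m^{5/4}/\sqrt{\log m})$.
\end{lem}

\subsection{Chopping traces and detecting words}

Let $q'=\mu+(1-\mu)q$. To \emph{chop} a $q'$-trace at rate $\mu$, declare each of its bits a separator independently with probability $\mu/q'$. Each source position is then a separator independently with probability $\mu$. The $u$-th \emph{chunk} is the source substring strictly between separators $u-1$ and $u$, where separator $0$ is the start of the string. Given the source positions of the separators, the corresponding pieces of the trace are independent $q$-traces of the chunks.

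The following lemma is in the spirit of the analytic continuation arguments in~\cite{MS13,CDLSS21}.

\begin{lem}\label{lem:word}
Fix $q\in(0,1)$ and $K$. For each $v\in\bits^k$ there is a function $F_v$, bounded by $2^{O(k)}$ and zero on strings longer than $O(k)$, whose mean on a $q$-trace of any finite $w$ differs from $\mathbf1[w=v]$ by at most $2^{-Kk}$.
\end{lem}
\begin{proof}
Let $\sigma=\sqrt{1-q}$, $\psi(\xi)=\sigma(\xi+\sigma)/(1+\sigma\xi)$, and $\zeta=(\psi-1+q)/q$. On the unit disc, $|\psi|\leq\sigma$ and $|\zeta|\leq2/q$. Also $\zeta(0)=\psi(-\sigma)=0$. Let $\mathcal T f$ be the degree-$M$ Taylor polynomial of $f$ at $0$, evaluated at $-\sigma$. Writing $\binom zv$ for the number of occurrences of $v$ as a subsequence of $z$, set
\[
F_v(z)=q^{-k}\binom zv\,\mathcal T(\zeta^{|z|-k}),
\]
and $F_v(z)=0$ if $|z|<k$. This vanishes for $|z|>k+M$, and it is at most $2^{O(k+M)}$ by Cauchy's estimates. Its mean is $\binom wv\mathcal T(\psi^{|w|-k})$, which equals $\mathbf1[w=v]$ when $|w|\leq k$. If $|w|=k+s$ with $s\geq1$, then $\psi^s(-\sigma)=0$, so the mean has absolute value at most
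\[
\binom{k+s}k\frac{\sigma^{s+M+1}}{1-\sigma}\leq\frac{\sigma^{M+1}}{(1-\sigma)^{k+2}}.
\]
Take $M$ to be a large multiple of $k$.
\end{proof}

\section{Few strings have similar traces}\label{sec:list}

\begin{thm}\label{thm:list}
For every $h\in(0,1)$ there is $c>0$ such that, for all large $s$ and every finite $y$, at most $2^{hs}$ strings $x$ of length at most $s$ satisfy $\BC(x,y)\geq2^{-cs}$.
\end{thm}

For $h$ near $1$, this is closely related to the positive rate of uniformly random deletion codes~\cite{JP26}. The sharp exponent requires arbitrarily small $h$. We start from the word detectors of Lemma~\ref{lem:word}, which are selective but very noisy. We then alternate between averaging, which lowers the noise, and taking powers, which raises the selectivity. The growth of scales resembles that in~\cite{BVW26}.

Fix $h$ and let $k\to\infty$. A quantity is \emph{negligible} if it is at most $\exp(-2^{\Omega(k)})$. Let $X$ be uniform on a set $\mathcal X\subseteq\bits^b$ of size at least $2^{hb}$. The length $b$ is chosen at the end, and all block lengths will divide it.

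\begin{defn}
Let $A\geq1$ and $R\leq\Lambda\leq M^{1/100}$, where $A,M\leq2^{O(k)}$, $\Lambda\geq2^{\Omega(k)}$, and $R\geq k$. Cut $X$ into blocks $X_1,X_2,\dots$ of length $R$. A \emph{$(q,R,A,M,\Lambda)$-detector} consists of functions $F_j:\bits^*\to[-A,A]$, with $F_j$ determined by $X_1,\dots,X_j$. Writing $g_j(w)$ for the mean of $F_j$ on a $q$-trace of $w$, we require:
\begin{enumerate}
\item[(D1)] $F_j(z)$ is unchanged by truncating $z$ to at most $\lfloor\Lambda\rfloor$ bits;
\item[(D2)] $-1/M\leq g_j(w)\leq\Lambda$ for every $w$;
\item[(D3)] $\E[g_j(w)^2\mid X_1,\dots,X_{j-1}]\leq M^{-2}$ for every $w$;
\item[(D4)] the average over $j$ of $\Pr[g_j(X_j)\geq1]$ is at least a constant $\theta>0$.
\end{enumerate}
\end{defn}

\subsection{Averaging}

Given a detector, put $V=\lfloor M/\Lambda^4\rfloor$, $\ell=\lfloor V^2/\Lambda^2\rfloor$, and $q'=1/R+(1-1/R)q$. Group the blocks into superblocks of $\ell$ blocks. Consider one superblock and number its blocks $1,\dots,\ell$. Call it \emph{good} if $g_j(X_j)\geq1$ for at least $\theta\ell/2$ of them. By (D4), the average probability that a superblock is good is at least $\theta/2$.

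Let $\bar F_j,\bar g_j$ be the conditional expectations of $F_j,g_j$ given all bits before block $j$. For $u\leq\ell$, define
\[
\Phi_u=\sum_{j\in[1,\ell]:\,|j-u|\leq V}(F_j-\bar F_j),\qquad f_u=\sum_{j\in[1,\ell]:\,|j-u|\leq V}(g_j-\bar g_j).
\]
Chop a $q'$-trace of a string $w$ at rate $1/R$, obtaining traces $z_u$ of chunks $w_u$. Set
\[
\hat S=\frac1\ell\sum_{u\leq\ell}\Phi_u(z_u),\qquad S=\frac1\ell\sum_{u\leq\ell}f_u(w_u),
\]
where missing chunks contribute zero. Call the superblock \emph{regular} if $|\Phi_u|\leq\Lambda A\sqrt V$ and $|f_u|\leq\Lambda^4$ everywhere, for all $u$.

\begin{lem}\label{lem:avg}
Each of the following fails with negligible probability.
\begin{enumerate}
\item[(a)] Over $X$: the superblock is regular.
\item[(b)] Over the superblock, for any preceding bits, any $w$, and any separators: $|S|\leq\Lambda^9/M$.
\item[(c)] Over the separators, if the superblock is good and $w$ equals it: $S\geq\Lambda^{-3}$.
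\item[(d)] Over the $z_u$, for a regular superblock, any $w$, and any separators: $|\hat S-S|\leq\Lambda^6A/\sqrt M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For fixed $z$, Azuma's inequality gives $\Pr[|\Phi_u(z)|>\Lambda A\sqrt V]\leq e^{-\Omega(\Lambda^2)}$. By (D1), only $2^{\Lambda+1}$ strings $z$ matter. For fixed $w$, the martingale $f_u(w)$ has increments at most $2\Lambda$ and total variance at most $3V/M^2\leq1$. Hence $\Pr[|f_u(w)|>\Lambda^4/2]\leq e^{-\Omega(\Lambda^3)}$. Take a union bound over $|w|\leq\Lambda^2$. By (D1), truncating a longer $w$ to this length changes $f_u(w)$ negligibly.

(b) Group the terms of $\ell S$ by $j$. This gives a martingale with increments at most $6V\Lambda$ and total variance at most $\ell(3V/M)^2\leq V^2$. So $|S|\leq V\Lambda^2/\ell\leq\Lambda^9/M$, except with probability $e^{-\Omega(\Lambda)}$.

(c) By (D3), $|\bar g_j|\leq1/M$, so $f_u\geq-5\Lambda^{-4}$ everywhere. A block $j$ with $1<j\leq\ell-V$ is exactly a chunk with probability $R^{-2}(1-1/R)^R\geq1/(4R^2)$. These events are independent for indices of equal parity. Thus, up to a negligible probability, $\Omega(\ell/R^2)$ such blocks with $g_j(X_j)\geq1$ are chunks. By Bernstein's inequality for the number of preceding separators, each of them has a chunk index $u$ with $|u-j|\leq V$, except with probability $e^{-\Omega(\Lambda^2)}$. For these chunks $f_u(w_u)\geq1/2$. Hence $S\geq\Omega(\Lambda^{-2})-5\Lambda^{-4}\geq\Lambda^{-3}$.

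(d) By Hoeffding's inequality, $|\hat S-S|\leq\Lambda^2A\sqrt{V/\ell}\leq\Lambda^6A/\sqrt M$, except with probability $2e^{-\Lambda^2/2}$.
\end{proof}

\subsection{Taking powers}

\begin{lem}\label{lem:power}
Suppose there is a $(q,R,A,M,\Lambda)$-detector with $\Lambda=M^\eps$ for a fixed $\eps\leq1/1000$. Fix an even integer $m\geq1/\eps$. Then there is a $(q',\ell R,A',M',\Lambda')$-detector with
\[
A'=\big(\Lambda^{10}\max(1,A/\sqrt M)\big)^m,\qquad M'=(M/\Lambda^{14})^m,\qquad\Lambda'=\Lambda^{8m}\leq(M')^{10\eps}.
\]
\end{lem}
\begin{proof}
Let $e_m$ be the elementary symmetric polynomial of degree $m$. For a real vector $a$ with coordinate sum $s$, Newton's identities bound $|m!\,e_m(a)-s^m|$ by $O(\sum_{i=2}^m|s|^{m-i}\|a\|_2^i)$. By Young's inequality,
\begin{equation}\label{eq:newton}
|m!\,e_m(a)-s^m|\leq s^m/2+O(\|a\|_2^m).
\end{equation}
To an irregular superblock, assign the zero function. For a regular one, consider
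\[
T=(2\Lambda^3)^m\,m!\,e_m\big(\Phi_1(z_1)/\ell,\dots,\Phi_\ell(z_\ell)/\ell\big).
\]
Always $|T|\leq2^{O(k)}$. The argument of $e_m$ has norm at most $\Lambda^6A/\sqrt M$, so~\eqref{eq:newton} and Lemma~\ref{lem:avg}(d) give $|T|\leq A'$ except with negligible probability. The new function truncates the trace to $\Lambda'$ bits and averages $T\cdot\mathbf1[|T|\leq A']$ over the chopping. It satisfies (D1). Since $\Lambda'\geq M^8$ and $\ell R\leq M^2$, truncation affects the first $\ell$ pieces with negligible probability. So the mean of the new function is negligibly far from that of $T$, for every $w$.

Given the separators, the $z_u$ are independent. Since $e_m$ is multilinear, the conditional mean $\bar T$ of $T$ is obtained by replacing $\Phi_u(z_u)$ with $f_u(w_u)$. The resulting vector has sum $S$ and norm at most $\Lambda^4/\sqrt\ell\leq\Lambda^{10}/M$. Therefore
\[
\big|\bar T-(2\Lambda^3S)^m\big|\leq\tfrac12(2\Lambda^3S)^m+O\big((\Lambda^{13}/M)^m\big).
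\]
As $m$ is even and $|S|\leq\Lambda^4$, this gives (D2). With Lemma~\ref{lem:avg}(b) it gives (D3). With Lemma~\ref{lem:avg}(a,c) it gives (D4), with $\theta/3$ in place of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We first build a detector with $q=p/2$ and $R=k$. Call $X_j$ \emph{unlikely} if its value has conditional probability at most $2^{-hk/2}$ given the earlier blocks. The conditional entropy of $X_j$ is at most $1+hk/2+k\Pr[X_j\text{ unlikely}]$. Since $X$ has entropy at least $hb$, the average probability of being unlikely is at least $h/3$. If $X_j$ is unlikely, let $F_j$ be twice the function of Lemma~\ref{lem:word} for $v=X_j$ and $K=1$. Otherwise let $F_j=0$. This is a detector with $M=2^{hk/5}$, $A=M^{\alpha_0}$, and $\Lambda=M^{\eps_0}$. Here $\eps_0$ is any small fixed number, and the constant $\alpha_0\geq1$ does not depend on it.

If $A=M^\alpha$ and $\Lambda=M^\eps$, Lemma~\ref{lem:power} replaces $\alpha$ with
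\[
\alpha'=\frac{10\eps+\max(0,\alpha-1/2)}{1-14\eps}
\]
and multiplies $\eps$ by at most $10$. Apply it $\lceil4\alpha_0\rceil$ times. For small enough $\eps_0$, every step has $\alpha'\leq\max(1/3,\alpha-1/4)$, so we end with $A\leq M^{1/3}$. Each step raises $q$ by at most $1/k$.

Average once more, and let $b=2^{O(k)}$ be the length of one superblock. It depends only on $k,h,d$. Since $q'\leq p$, a trace can be thinned to a $q'$-trace. Fix $y$. By Lemma~\ref{lem:avg}(a,b) and Markov's inequality, there is a good and regular $x\in\mathcal X$ for which $|S|\leq\Lambda^9/M$ on input $y$, except with negligible probability over the separators. As $\Lambda^6A/\sqrt M=o(\Lambda^{-3})$, the test $\hat S\geq\Lambda^{-3}/2$ distinguishes $x$ from $y$ with negligible error. Hence $\BC(x,y)\leq b^{-3/h}$ for large $k$. Since $\mathcal X$ was arbitrary, for every $y$ we have
\begin{equation}\label{eq:blocklist}
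|\{x\in\bits^b:\BC(x,y)>b^{-3/h}\}|<2^{hb}.
\end{equation}

Fix such a large $b$ and set $c=(\log b)/b$. Suppose $|x|\leq s$ and $\BC(x,y)\geq2^{-cs}$. Then $|y|\leq2s$ by Lemma~\ref{lem:basic}(b). Cut $x$ into blocks of length $b$ and a remainder. There are at most $(3eb)^{s/b}\leq b^{2s/b}$ ways to cut $y$ into equally many parts. By Lemma~\ref{lem:basic}(a), for one of them the product of the values of $\BC$ over corresponding parts is at least $b^{-3s/b}$. At most $hs/b$ factors are then at most $b^{-3/h}$. Specify $|x|$, the cuts of $y$, the exceptional blocks and their contents, the other blocks using~\eqref{eq:blocklist}, and the remainder. The number of possible $x$ is at most
\[
(s+1)\,b^{2s/b}\,2^{s/b}\,2^{hs}\,2^{hs}\,2^b\leq2^{3hs}.
\]
Replacing $h$ with $h/3$ finishes the proof.
\end{proof}

\section{Splitting traces without markers}\label{sec:split}

\subsection{Free points}

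A position is hard to locate in a trace when a nearby substring resembles the substring just before it. We formalize this with a small rational constant $\kappa>0$ and a large constant $s_0\geq1/\kappa$.

\begin{defn}
An \emph{echo} of size $s\geq s_0$ in $x$ is a triple $0\leq a_0\leq a_1\leq a_2\leq|x|$ with $a_2-a_0=s$ such that some string $v$ satisfies
\[
\Ov(x(a_0,a_1],v)\geq2^{-3\kappa s}\quad\text{and}\quad\Ov(v,x(a_1,a_2])\geq2^{-3\kappa s}.
\]
A point $a\in\{1,\dots,|x|\}$ is \emph{covered} if $a_1\leq a\leq a_2$ for some echo, and \emph{free} otherwise. The number of covered points is $\cov(x)$.
\end{defn}

For an echo, it suffices that the two corresponding values of $\BC$ are at least $2^{-\kappa s}$. A free point stays free in any substring containing it. By Lemma~\ref{lem:basic}(b), for small $\kappa$ and large $s_0$, each half of an echo has length within $s/10$ of $|v|$. Thus $a_2-a_1\geq0.4s$ and $|v|\leq s$. In particular, $\cov(x)$ is computable in time $2^{O(|x|)}$.

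\begin{lem}\label{lem:cov}
For every $\eta>0$ we can choose $\kappa,s_0$ so that a uniform $X\in\bits^n$ satisfies $\Pr[\cov(X)\geq j]\leq2^{\eta n-j}$ for all $n,j$.
\end{lem}
\begin{proof}
We may assume $n\geq s_0$. Apply Theorem~\ref{thm:list} with $h=\eta/12$, and take $3\kappa\leq c$. Given $x$ with $\cov(x)\geq j$, choose a minimal family of echoes covering its covered points. No point is covered three times, so the sizes sum to at most $5n$, and there are at most $5n/s_0$ echoes. The family is specified by at most $15n/s_0$ nonnegative integers with sum at most $6n$. For large $s_0$, this leaves at most $2^{hn}$ choices.

At most $n-j+5n/s_0$ bits lie outside the intervals $(a_1,a_2]$. Specify these, and then process the echoes in increasing order of $a_1$. The first half of the current echo is already known. By Theorem~\ref{thm:list}, there are at most $2^{hs}$ choices for $v$, and then at most $2^{hs}$ for the second half. In total there are at most $2^{n-j+12hn}$ strings.
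\end{proof}

In the rest of this section, $\kappa$ and $s_0$ are fixed and $x,y$ are infinite strings. A free point of $x$ corresponds to essentially one place in $y$.

\begin{lem}\label{lem:local}
There are $C,c>0$ such that, if $i$ is free in $x(0,i]$, then some $b^*$ satisfies $\BC(x(0,i],y(0,b])\leq C2^{-c|b-b^*|}$ for all $b\geq0$.
\end{lem}
\begin{proof}
Suppose $c'$ is small, $s$ is large, $|v''|\leq2s$, and $\BC(u,v'v'')\geq2^{-c's}$. Then there is a split $u=u'u''$ with $\big||u''|-|v''|\big|\leq s/10$ for which $\BC(u',v')$ and $\BC(u'',v'')$ are both at least $2^{-2c's}$. Indeed, in Lemma~\ref{lem:basic}(a) only $O(s)$ splits meet the length condition, and the others contribute $e^{-\Omega(s)}$ by Lemma~\ref{lem:basic}(b).

Suppose $\BC(x(0,i],y(0,b'])\geq2^{-cs}$ for both $b'=b$ and $b'=b+s$. We apply the observation three times.
\begin{itemize}
\item Cutting $y(0,b+s]$ at $b$ gives $a_1$ with $|i-a_1-s|\leq s/10$ and $\BC(x(0,a_1],y(0,b])\geq2^{-2cs}$.
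\item Cutting $x(0,i]$ at $a_1$ gives a suffix $v$ of $y(0,b]$ with $\BC(v,x(a_1,i])\geq2^{-2cs}$.
\item Cutting $y(0,b]$ before $v$, and comparing with $x(0,a_1]$, gives $a_0$ with $\BC(x(a_0,a_1],v)\geq2^{-4cs}$.
\end{itemize}
Here $i-a_0\geq s$. If $4c\leq\kappa$, then $(a_0,a_1,i)$ is an echo covering $i$, a contradiction. So for large $s$, two values at distance $s$ cannot both reach $2^{-cs}$. Let $b^*$ maximize $\BC(x(0,i],y(0,b])$.
\end{proof}

\subsection{Two alignments of one trace meet}

An \emph{alignment} is a set $\pi=\{\pi_1<\dots<\pi_\tau\}$ of positive integers. Its weight $\wt(\pi)=p^\tau d^{\pi_\tau-\tau}$ is the probability that these are the first $\tau$ retained positions. Put $U_\pi(a)=|\pi\cap[1,a]|$, $P=D_x^\tau$, and $Q=D_y^\tau$. On pairs $(\pi,\phi)$ that spell the same string $z=x_\pi=y_\phi$, define the measure
\[
\nu(\pi,\phi)=\frac{\wt(\pi)\wt(\phi)}{\max(P(z),Q(z))}.
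\]
It gives $z$ the mass $\min(P(z),Q(z))$, and then draws $\pi$ and $\phi$ independently from their posteriors. Both marginals are dominated by $\wt$. Consequently, $\nu(f(\pi)=g(\phi))$ is at most the overlap of the laws of $f$ and $g$ under $\wt$.

Suppose that $x(i,i+k]=y(b,b+k]=w$, where $i+k,b+k\leq\tau/2$. For $0\leq a\leq k$, let
\[
\Delta(a)=U_\pi(i+a)-U_\phi(b+a).
\]
The alignments \emph{meet} at the zeros of $\Delta$. We show that they often come close, and then use a local modification argument of the kind familiar from percolation~\cite{BK89}.

\begin{lem}\label{lem:meet}
Fix $\beta>0$ and put $\theta=\beta p/20$. If $w$ has at least $\beta k$ free points and $k$ is large, then
\[
\nu\big(|\Delta(0)|\leq\theta k\text{ and }\Delta\text{ has no zero}\big)\leq2^{-\Omega(k)}.
\]
\end{lem}
\begin{proof}
The steps of $\Delta$ have size at most $1$, so by symmetry we may assume $\Delta>0$ throughout. Discarding measure $2^{-\Omega(k)}$, assume that each alignment retains $pa\pm\theta k/2$ of the first $a$ bits of $w$, for all $a$. Then $\Delta\leq2\theta k$.

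\emph{Close approaches.} At least $\beta k/2$ free points $a$ have distance at least $3\theta k/p$ from both ends of $w$. For such $a$, consider the trace indices in $(U_\phi(b+a),U_\pi(i+a)]$. Under $\pi$ they form the trace of a substring $w(a-s^-,a]$, and under $\phi$ the trace of a substring $w(a,a+s^+]$. Take $s^-,s^+\geq1$ minimal. Call $a$ \emph{tight} if $s^-+s^+\leq s_1$, where $s_1\geq s_0$ is a large constant.

If $\beta k/4$ of these points are not tight, then some disjoint family of their intervals $(a-s^-,a+s^+]$ has total length at least $\beta k/8$. For a fixed family, the required equalities of traces have measure at most
\[
\prod\BC\big(w(a-s^-,a],w(a,a+s^+]\big)\leq\prod2^{-\kappa(s^-+s^+)},
\]
since the centers are free. The sum over all families is at most
\[
2^{-\kappa\beta k/16}\Big(1+\sum_{s>s_1}s2^{-\kappa s/2}\Big)^k=2^{-\Omega(k)}
\]
for large $s_1$. Discard this event too, and let $\mathcal E$ be what remains. For each $\omega=(\pi,\phi)\in\mathcal E$, select exactly $k_0=\Omega(k)$ tight points that are more than $2s_1$ apart.

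\emph{Local modification.} Let $J$ consist of $j$ of the selected points. For each $a\in J$, remove the trace indices considered above from both alignments. The new pair $\omega'=(\pi',\phi')$ spells a common string $z'$, and its weights differ from the old ones by factors $2^{O(j)}$. It meets at every point of $J$, and only within distance $s_1$ of $J$. Hence $\omega'$ arises from at most $2^{O(j)}$ pairs $(\omega,J)$.

Put $u=U_\pi(i)=U_{\pi'}(i)$. Let $P(z,u)$ be the total weight of the alignments that spell $z$ in $x$ and have $u$ elements in $[1,i]$. For each length of $z$, these numbers sum to $1$. Put $\lambda(\omega,J)=P(z',u)/P(z,u)$.

Relative to $u$, there are at most $\binom kjs_1^j$ patterns of removed index intervals, and $\omega$ and the pattern determine $J$. For a fixed pattern, the map $(z,u)\mapsto(z',u)$ is at most $2^{s_1j}$-to-one. The $\nu$-mass of $(z,u)$ is at most $P(z,u)$. Therefore
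\[
\sum_{\omega,J}\nu(\omega)\lambda(\omega,J)\leq2^{O(j)}\binom kj.
\]
On the other hand, $\max(P(z),Q(z))\geq P(z,u)$, so
\[
\sum_{\omega,J}\frac{\nu(\omega)}{\lambda(\omega,J)}\leq2^{O(j)}\sum_{\omega'}\frac{\wt(\pi')\wt(\phi')}{P(z',u)}\leq2^{O(j)}k.
\]
For the last step, fix $\phi'$ and $u$; the sum of $\wt(\pi')/P(z',u)$ over $\pi'$ is then at most $1$. There are at most $k$ values of $u$ for each $\phi'$, and at most $s_1j$ lengths of $\phi'$. By Cauchy--Schwarz,
\[
\nu(\mathcal E)^2\leq k\,2^{O(j)}\binom kj\Big/\binom{k_0}j^2\leq k\,(Cj/k)^j
\]
for a large constant $C$. Take $j=\lfloor k/(2C)\rfloor$.
\end{proof}

\subsection{Sampling the cut}

We now exchange parts of alignments that meet, as in the path-switching argument of Karlin and McGregor~\cite{KM59}. The first application removes a known prefix from a trace. The \emph{true cut} at $k$ is the number of retained bits among the first $k$ source bits.

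\begin{lem}\label{lem:advance}
Let $k$ be large and $k'=\lceil8k/p\rceil$. Given $x(0,k']$ and the first $4k$ bits of a trace $Z$ of $x$, one can sample in time $\mathrm{poly}(k)$ an integer $U$ with the following property. If $x(k,2k]$ has at least $k/2$ free points, then the law of $(Z,U)$ is within $2^{-\Omega(k)}$ of the joint law of $Z$ and the true cut at $k$.
\end{lem}
\begin{proof}
Let $\tau=4k$ and let $\pi$ be the true alignment. Suppose first that $x$ is known. Sample $\phi$ from the posterior given $Z(0,\tau]$, and output $U_\phi(k)$. Then $(\pi,\phi)$ has law $\nu$, with $y=x$. By Hoeffding's inequality and Lemma~\ref{lem:meet} with $i=b=k$, the alignments meet in $[k,2k]$ except with probability $2^{-\Omega(k)}$. Exchange them up to the first such meeting. This involution preserves $\nu$, $Z(0,\tau]$, and $\pi_\tau$, and hence the conditional law of the rest of $Z$. It exchanges $U_\pi(k)$ and $U_\phi(k)$, which proves the claim when $x$ is known.

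The algorithm uses $x(0,k']0^\infty$ in place of $x$ and samples by dynamic programming, returning $0$ if there is no alignment. This changes the posterior by at most $2\Pr[\pi_\tau>k']=2^{-\Omega(k)}$ on average.
\end{proof}

The second application cuts a trace without knowing which of two strings produced it. For even $\tau$, a randomized map \emph{splits $(x,y)$ at $(i,b)$ with error $\eta$} if it sends $D_x^\tau$ and $D_y^\tau$ to within $\eta$ of
\[
D_{x(0,i]}\otimes D^{\tau/2}_{x(i,\infty)}\qquad\text{and}\qquad D_{y(0,b]}\otimes D^{\tau/2}_{y(b,\infty)},
\]
respectively.

\begin{lem}\label{lem:cut}
Fix $\beta,C,c>0$. Suppose $x(i,i+k]=y(b,b+k]$ has at least $\beta k$ free points, where $k$ is large and $i+k,b+k\leq\tau/2$. Suppose also that $\BC(x(0,i],y(0,b'])\leq C2^{-c|b'-b|}$ for all $b'$. Then, for some $a\in[0,k]$, some map splits $(x,y)$ at $(i+a,b+a)$ with error $2^{-\Omega(k)}$.
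\end{lem}
\begin{proof}
Choose $a$ with at least $\beta k/3$ free points on each side. For each $(\pi,\phi)$ there is $b'$ with $U_\phi(b')=U_\pi(i)<\tau$. Then $x(0,i]$ and $y(0,b']$ have equal traces, and $|b'-b|\geq|\Delta(0)|$. Summing over $b'$ shows that $\nu(|\Delta(0)|>\theta'k)\leq2^{-\Omega(k)}$ for each fixed $\theta'>0$. By Hoeffding's inequality, the same holds for $\Delta(a)$. Apply Lemma~\ref{lem:meet} on both sides of $a$. Outside measure $2^{-\Omega(k)}$, the alignments meet in $[0,a]$ and in $[a,k]$.

Exchange their retention patterns between the first and last meetings. This involution preserves $\nu$ and $z$, and it exchanges $U_\pi(i+a)$ with $U_\phi(b+a)$. If $P_z,Q_z$ are the posteriors of these two integers given $z$, we conclude that
\[
\sum_z\min(P(z),Q(z))\,\TV(P_z,Q_z)\leq2^{-\Omega(k)}.
\]
Given $z$, sample $U$ from $P_z$ if $P(z)\geq Q(z)$, and from $Q_z$ otherwise. Output $z(0,U]$ and $z(U,U+\tau/2]$. The correct posterior would give exactly the required law. Under either source, the error from using the other posterior is at most the displayed sum.
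\end{proof}

The main result of this section assumes no common substring. Its error can be any fixed power of the distance between the two trace laws.

\begin{thm}\label{thm:split}
For all $\beta,K>0$ there is $\delta_0>0$ such that the following holds. Let $\delta\leq\delta_0$, let $\log(1/\delta)\leq\delta_0m$, and let $\tau\geq8m$ be even. If $x(0,m]$ has at least $\beta m$ free points and $\TV(D_x^\tau,D_y^\tau)\leq\delta$, then some map splits $(x,y)$ with error $\delta^K$ at a pair whose first coordinate lies in $[\beta m/4,m]$.
\end{thm}
\begin{proof}
Let $k_1=\lfloor c_1\log(1/\delta)\rfloor$ and $k_2=\lceil C_2\log(1/\delta)\rceil$, with $c_1$ small and $C_2$ large. Call a free point $i\in[\beta m/4,m-k_2]$ \emph{rich} if $(i,i+k]$ contains at least $\beta k/10$ free points for both $k=k_1$ and $k=k_2$. For either $k$, greedily cover the offending free points by disjoint intervals $[i,i+k]$. This shows that there are at most $(m/k)(\beta k/10+1)\leq\beta m/8$ of them. So the number $m'$ of rich points is at least $\beta m/3$.

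\emph{A short common substring.} For $1\leq|z|\leq m$, let $P(z;i)$ be the probability that the trace of $x$ begins with $z$ and the last bit of $z$ comes from position $i$. For $v\in\bits^{k_1}$, let $P_v(z)$ be the sum of $P(z;i)$ over all $i$ with $x(i,i+k_1]=v$. Define $Q(z;b)$ and $Q_v(z)$ likewise for $y$.

Chop the trace after its first $u$ bits at rate $\mu=p/2$. Apply $F_v$ from Lemma~\ref{lem:word}, with accuracy $2^{-5k_1}$, to the first piece, and divide by $\mu(1-\mu)^{k_1}$. This statistic is bounded by $2^{O(k_1)}$ and reads $O(k_1)$ further bits. Given the first $u$ retained positions, its mean differs by at most $8^{-k_1}$ from the indicator that the next $k_1$ source bits equal $v$. For small $c_1$, it follows that
\[
\sum_{|z|=u}|P_v(z)-Q_v(z)|\leq2\cdot8^{-k_1}+2^{O(k_1)}\delta\leq4^{-k_1}.
\]
Write $b\sim i$ if $y(b,b+k_1]=x(i,i+k_1]$. We have $P(z;i)\leq D_{x(0,i]}(z)$, and $\sum_zP(z;i)=p$ for $i\leq m$. Grouping by $(z,v)$ and using subadditivity of the minimum, we obtain
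\[
\sum_{i\text{ rich}}\sum_{b\sim i}\BC(x(0,i],y(0,b])\geq\sum_{i\text{ rich}}\sum_{b\sim i}\sum_z\min(P(z;i),Q(z;b))\geq pm'-m2^{-k_1}\geq pm'/2.
\]
So for some rich $i$, the sum over $b\sim i$ is at least $p/2$. By Lemma~\ref{lem:local}, there is $b\sim i$ with $|b-b^*|=O(1)$ and $\BC(x(0,i],y(0,b])=\Omega(1)$. Then $b\leq2m$ by Lemma~\ref{lem:basic}(b), and the decay hypothesis of Lemma~\ref{lem:cut} holds at $(i,b)$. Its constants do not depend on $C_2$.

\emph{A longer common substring.} Apply Lemma~\ref{lem:cut} with $k=k_1$. The two resulting suffixes have truncated trace laws within $\delta+2^{-\Omega(k_1)}\leq\delta^{c'}$, for some fixed $c'>0$. Fix $\eps$ so small that $e^{-\eps k_2}\geq\delta^{c'/2}$. If the suffixes differed in their first $k_2$ bits, Lemma~\ref{lem:first} and $\tau\geq8k_2$ would give $c_\eps\leq\delta^{c'/2}+e^{-\eps k_2}$. This is false for small $\delta$. Hence $x(i,i+k_2]=y(b,b+k_2]$. Applying Lemma~\ref{lem:cut} with $k=k_2$ gives error $2^{-\Omega(k_2)}\leq\delta^K$.
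\end{proof}

\section{The codes}\label{sec:codes}

We prove Theorem~\ref{thm:main}(a) with $7\gamma$ in place of $\gamma$, so that $r\geq n\rho(t)^{1-7\gamma}$. Let $L$ be the larger of $\lceil\log(n/r)/(1-6\gamma)\rceil$ and a sufficiently large constant. Then $2^{O(L)}=\mathrm{poly}(n)$. For large $t$ we have $\rho(t)\leq2^{-L}$, that is,
\begin{equation}\label{eq:hyp}
\err(m,t)\leq2^{m-L}\quad\text{for all }m.
\end{equation}
Let $\delta_L$ be the least $\TV$ distance between distinct strings of equal length at most $L$. Maximum likelihood achieves~\eqref{eq:hyp} with $\lceil4L/\delta_L^2\rceil$ traces, a number computable in time $2^{O(L)}$. We ignore any further traces. By Lemma~\ref{lem:first}, and Lemma~\ref{lem:HL} with $m=\lfloor L/2\rfloor$, we may therefore assume
\[
L^{2.2}\leq t\leq2^{o(L)}.
\]

Put $t_0=\lceil(1-\gamma/40)t\rceil$ and $t_1=\lceil(1-\gamma/80)t\rceil$. Distinct strings $u,v$ with $|u|\leq L$ satisfy
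\begin{equation}\label{eq:pair}
\Ov_{t_0}(u,v)\leq2^{|u|-L+\gamma L/8}.
\end{equation}
This is clear if $\BC(u,v)^{t/2}\leq2^{-L}$, which by Lemma~\ref{lem:basic}(c) includes the case $|u|\neq|v|$. Otherwise $\Ov_{t-t_0}\geq2^{-1-\gamma L/10}$, while $\Ov_{t_0}\Ov_{t-t_0}\leq\Ov_t\leq2\err(|u|,t)$.

Fix $\kappa,s_0$ by Lemma~\ref{lem:cov} with $\eta=\gamma/2$. Let $k\geq8L$ be a constant multiple of $L$ for which both $d^k$ and the error in Lemma~\ref{lem:advance} are at most $2^{-23L}$. As before, $k'=\lceil8k/p\rceil$.

\subsection{Decoding one window}

\begin{lem}\label{lem:window}
There is an algorithm that reads the first $\tau=O(L)$ bits of $t_1$ traces of an infinite string $x$, runs in time $2^{O(L)}$, and has the following guarantee. If every length-$L$ substring of $x(0,k'+L]$ has at most $\chi\leq(1-4\gamma)L$ covered points, then it outputs $x(0,k']$ except with probability $2^{\chi-(1-2\gamma)L}$.
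\end{lem}
\begin{proof}
Put $J=\lceil4k'/(\gamma^2L)\rceil$, $\tau=2^{J+3}L$, $\delta=t^{-1/5}$, and $\eta=t^{-\lceil50/\gamma\rceil}$. Let $s^\pm=\lceil\tau/p\pm\gamma L/8\rceil$. The $\tau$-th retained position lies in $(s^-,s^+]$ except with probability $2^{-\Omega(L)}$. The \emph{candidates} are the strings $v0^\infty$ with $|v|=s^+$. Let $\tilde x=x(0,s^+]0^\infty$.

We compare candidates by a bounded likelihood ratio, in the manner of Huber~\cite{Hub65}. For two candidates with truncated trace laws $P,Q$, put $P'=(1-\eta)P+\eta Q$ and $Q'=(1-\eta)Q+\eta P$. The first \emph{beats} the second if $\prod_iP'(z_i)/Q'(z_i)>1$, where $0/0=1$. Output the first $k'$ bits of a candidate that beats all candidates whose first $k'$ bits are different. This is correct whenever $\tilde x$ is such a candidate.

Couple traces of $x$ and $\tilde x$ by using the same deletions. Since $t=2^{o(L)}$, only $O(1)$ truncated traces differ, except with probability $2^{-L}$. Each ratio lies in $[\eta,1/\eta]$. Outside that exceptional event, the probability that $\tilde x$ fails to beat a given $y$ is therefore at most
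\[
(1-\eta)^{-t}\eta^{-O(1)}\,\Ov_{t_1}(P',Q')=2^{o(L)}\,\Ov_{t_1}(P',Q'),
\]
where $P=D^\tau_{\tilde x}$ and $Q=D^\tau_y$. If $\TV(P,Q)>\delta$, this is $2^{-\omega(L)}$, since $t\delta^2\geq L^{1.3}$. Such candidates contribute $2^{-\omega(L)}$ in total. Call the others \emph{near}.

For a near $y$, couple $P$ and $Q$ optimally. With probability at least $1/2$, the trace of $y(0,s^-]$ equals the trace of $x(0,a]$ for some $a\leq s^+$. So $\BC(y(0,s^-],x(0,a])=\Omega(1/L)$ for some $a$. By Theorem~\ref{thm:list} with small $h$, there are at most $(s^++1)2^{\gamma L/8}2^{s^+-s^-}\leq2^{\gamma L/2}$ near candidates.

Let $y$ be near, with $y(0,k']\neq x(0,k']$. Put $m=\chi+\lceil\gamma L\rceil\leq L$. Every $x(a,a+m]$ with $a<k'$ has at least $\gamma m$ free points. Apply Theorem~\ref{thm:split} with distance $2\delta$ and error at most $\eta$. While the two pieces cut off are equal, apply it again to the suffixes, whose distance has grown by at most $2\eta$. Each piece of $x$ has length at least $\gamma^2L/4$. So within $J$ steps we cut off distinct pieces $u,v$ with $|u|\leq m$.

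The composed map sends $P',Q'$ to within $(J+1)\eta$ of $D_u,D_v$. Apply Lemma~\ref{lem:perturb} with $j=\lfloor\gamma L/(20\log t)\rfloor$. Since $t_1-2j\geq t_0$, inequality~\eqref{eq:pair} gives
\[
\Ov_{t_1}(P',Q')\leq2^{\gamma L/10}\,2^{m-L+\gamma L/8}+4\cdot2^{-L}.
\]
A union bound over the near candidates finishes the proof.
\end{proof}

\subsection{The inner code}

\begin{defn}
A string is \emph{admissible} if each of its length-$k$ substrings has at least $k/2$ free points, and the sum of $2^{\cov(w)}$ over its length-$L$ substrings $w$, one for each starting position, is at most $2^{(1-4\gamma)L}$.
\end{defn}

Let $N\leq2^{(1-5\gamma)L}$. By Lemma~\ref{lem:cov}, a uniform $w\in\bits^L$ has $\E\,2^{\cov(w)}\leq(L+1)2^{\gamma L/2}$, and a uniform string of length $k$ violates the first condition with probability at most $2^{-k/4}$. By Markov's inequality and averaging, there are $\alpha,\alpha'\in\bits^{k'}$ such that $\alpha x\alpha'$ is admissible for all but a $2^{-\gamma L/3}$ fraction of $x\in\bits^N$.

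View $x$ as $\lceil N/L\rceil$ symbols of $\mathbb F_{2^L}$. Its \emph{syndrome} consists of $2K$ Reed--Solomon parity checks, where the constant $K$ is chosen below. Distinct strings with equal syndromes differ in more than $2K$ symbols.

We use two inner codes. The \emph{plain} code consists of all $x$ with $\alpha x\alpha'$ admissible, and it carries $N-1$ bits. The \emph{checked} code consists of those with the most frequent syndrome, and it carries $N-2KL-1$ bits. Membership is decided by reading $x$ once while storing the last $k$ bits, a partial sum, and a partial syndrome. This takes $2^{O(L)}$ states. Dynamic programming thus finds $\alpha,\alpha'$ and the syndrome, and performs enumerative encoding and its inverse~\cite{Cov73}, in deterministic time $2^{O(L)}$.

Below, $X=0^k\alpha x\alpha'\omega$, where $\alpha x\alpha'$ is admissible and $\omega$ is a known finite string. We first show that differences in many places add up.

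\begin{lem}\label{lem:bursts}
Fix $K$. If $Y=0^k\alpha y\alpha'\omega$, where $y\in\bits^N$ differs from $x$ in more than $2K$ symbols, then $H^2(X,Y)\geq K\gamma L/(2t)$ for large $L$.
\end{lem}
\begin{proof}
Suppose not. Then $\TV(X,Y)\leq\delta$, with $\delta,\eta,J$ as in the proof of Lemma~\ref{lem:window}. Pad both strings with $0^\infty$ and take $\tau$ large enough for all the steps below. We remove equally long prefixes from the two strings. If their next $k'$ bits agree, as they do initially, we remove $k$ bits by Lemma~\ref{lem:advance}, which uses the same map for both. Otherwise we apply Theorem~\ref{thm:split} with $m=\lceil(1-3\gamma)L\rceil$, distance $2\delta$, and error $\eta$.

At most $J$ splits are needed to reach the next pair of distinct pieces, and we stop after $K$ such pairs. The total error is therefore at most $2^{-22L}+KJ\eta=o(t^{-2})$. The pieces in each pair have equal lengths, since otherwise Lemma~\ref{lem:basic}(c) would give $H^2(X,Y)=\Omega(1/L)$, contrary to $t\geq L^{2.2}$. Each pair meets at most two symbols, so we do find $K$ distinct pairs $(u_i,v_i)$.

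By~\eqref{eq:pair}, $\frac12\BC(u_i,v_i)^{2t}\leq2^{m-L+\gamma L/8}$, so $\BC(u_i,v_i)\leq2^{-\gamma L/t}$. The composed map sends $D_X,D_Y$ to within $o(t^{-2})$ of $\bigotimes_iD_{u_i}$ and $\bigotimes_iD_{v_i}$. Hence $H(X,Y)\geq(1-2^{-K\gamma L/t})^{1/2}-o(1/t)$. Since $\ln2>1/2$, this is a contradiction.
\end{proof}

\subsection{The trace reconstruction algorithm}

As in~\cite{HPPZ20}, the decoder alternates between aligning the traces and extending a known prefix.

\begin{lem}\label{lem:inner}
From $t$ traces of $X$, one can recover $x$ in time $\mathrm{poly}(2^L,|\omega|)$. The error probability is at most $2^{1-\gamma L}$ for the plain code, and at most $2^{-20L}$ for the checked code.
\end{lem}
\begin{proof}
Take $t_1$ of the traces and pad them with zeros. Initially we know $X(0,k']$. At stage $j=1,\dots,\lceil N/k\rceil+1$, use Lemma~\ref{lem:advance} and the last known window to remove $k$ more source bits from each trace. Then use Lemma~\ref{lem:window} to learn $X(jk,jk+k']$.

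Consider the \emph{assisted} run, in which each wrong window is corrected before the next stage. By induction, the traces and all sampled cuts are jointly within $2^{-21L}$ of the traces and the true cuts. So we may analyze the run with true cuts. Each substring $X(jk,jk+k'+L]$ lies in $\alpha x\alpha'$, and each length-$L$ substring lies in $O(1)$ of them. The failure probabilities of the stages thus sum to at most
\[
O(1)\cdot2^{(1-4\gamma)L}\,2^{-(1-2\gamma)L}\leq2^{-\gamma L}.
\]
This proves the claim for the plain code.

For a suitable $s=O(L)$, every trace retains at least $\tau$ bits of every $X(jk,jk+s]$, except with probability $2^{-21L}$. The event that this holds for $j$ and that stage $j$ fails depends only on the deletions in $(jk,jk+s]$. These events are independent for stages at least $s/k$ apart. So the probability that more than $K'\lceil s/k\rceil$ of them occur is at most $2^{-\gamma LK'}$. Take $K'=\lceil21/\gamma\rceil$.

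The decoder for the checked code tries every way of overriding at most $K'\lceil s/k\rceil=O(1)$ stages with arbitrary $k'$-bit strings. It uses the same random bits in all these runs. This produces a list of $2^{O(L)}$ strings, with a constant that does not depend on $K$. Except with probability $3\cdot2^{-21L}$, the assisted run is among those tried, so the list contains $x$.

Discard the strings with the wrong syndrome, and output the one of maximum likelihood for the $t-t_1$ unused traces. These traces are independent of the list. By Lemma~\ref{lem:bursts}, a wrong string wins with probability at most
\[
2^{O(L)}\exp\big(-(t-t_1)K\gamma L/(2t)\big),
\]
which is at most $2^{-21L}$ for a large constant $K$.
\end{proof}

\subsection{Adding markers}

Let $N_0=\lfloor2^{(1-5\gamma)L}/4\rfloor$. If $n\leq2N_0$, use the plain code with $N=n+1$. The decoder itself attaches simulated traces of $0^k\alpha$ and $\alpha'$. The redundancy is $1\leq r$, and the error probability is at most $2^{1-\gamma L}\leq\min(1/2,n^{-\gamma})$.

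For $n>2N_0$, we join checked inner codewords by markers made of long runs, as in~\cite{CGMR19}, with one marker length for each level of a binary tree. The encoder proceeds as follows.
\begin{enumerate}
\item With $\eps=2^{-L}/4$, encode the message by a code with redundancy at most $\eps n$ that corrects $\eps^4n$ substitutions (Appendix~\ref{app:outer}).
\item Pad with fewer than $2^V$ zeros and split into $2^V$ equal blocks, where $V$ is chosen so that their length lies in $[N_0,2N_0]$.
\item Encode each block as a checked codeword $x$, and form the \emph{leaf} $1^k0^k\alpha x\alpha'$.
\item Leaves have level $0$. For $v=1,\dots,V$, join consecutive pairs $S,S'$ of level $v-1$ into the level-$v$ string $S\,1^{\ell_v}0^{\ell_v}S'$, where $\ell_v=\lceil1.5^vL^3\rceil$.
\end{enumerate}
The redundancy is $\eps n+O(2^VL^3)\leq n2^{-(1-6\gamma)L}\leq r$.

The decoder works on each trace from the root down. At level $v$ it holds a trace of $0^*S\,1^{\ell_v}0^{\ell_v}S'1^*$, and it cuts after the longest run of ones that is followed by a zero. This cut is the middle of the marker provided that:
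\begin{itemize}
\item the marker retains a zero and at least $0.95p\ell_v$ ones;
\item each interval of length $\lceil0.9\ell_v\rceil$ in $S$ or $S'$ retains a zero and fewer than $0.95p\ell_v$ bits.
\end{itemize}
Call the node \emph{bad} if these conditions fail in some trace.

An admissible string does not contain $1^L$, because $\cov(1^L)\geq L-s_0-1$. So leaves have no run of more than $k$ ones. From an interval as above, remove its last marker if that marker is unfinished and has contributed only ones or fewer zeros than ones; the excess of ones in it is at most $0.7\ell_v$. All its other marker parts are at least half zeros. Hence the interval contains $\Omega(\ell_v/L)$ zeros. By the Chernoff and union bounds, a node of level $v\geq1$ is bad with probability at most
\[
t\,2^{v+L+1}e^{-\Omega(\ell_v/L)}\leq8^{-v}2^{-19L}.
\]

At a leaf, the decoder removes the leading zeros and then the leading ones. Unless $1^k$ or $0^k$ was entirely deleted, this leaves a trace of $0^k\alpha x\alpha'\omega$, where $\omega$ is a known run of ones. It then applies Lemma~\ref{lem:inner}. Call the leaf bad if this procedure fails when given correctly cut pieces. This has probability at most $2^{-19L}$.

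Let $Y_v$ count the bad nodes of level $v$. At most $Y=\sum_v2^vY_v$ blocks are decoded incorrectly. Nodes of one level are bad independently, so $\E Y=O(2^{V-19L})$. Summing the standard deviations over levels gives $\mathrm{Var}\,Y=O(2^{V-19L})$. The outer code succeeds when $Y\leq2^{V-5L}$. By Chebyshev's inequality, it fails with probability $O(2^{-V-9L})\leq1/n$. All steps take time $\mathrm{poly}(n)$, which completes the proof of Theorem~\ref{thm:main}(a).

\section{The converse and the corollaries}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $m$ attain the maximum defining $\rho=\rho(t)$, so that $m\leq\log(1/\rho)$. Cut the codeword into $\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. Help the decoder by giving it the traces of each part separately. For one block, with $\mathbf z$ ranging over $t$-tuples of traces,
\[
\sum_{\mathbf z}\max_u\Pr[\mathbf z\mid u]=2^m-\sum_u\Pr[\text{maximum likelihood fails on }u]\leq2^m(1-\rho).
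\]
This sum is multiplicative over the parts, and the remainder contributes at most its number of possible values. Dividing by the number $2^n$ of messages bounds the average success probability by
\begin{equation}\label{eq:conv}
2^r(1-\rho)^{\lfloor n/m\rfloor}\leq2^{r-\rho\lfloor n/m\rfloor}.
\end{equation}
Hence $r+1\geq\rho\lfloor n/m\rfloor$. If $n\geq m$, this is at least $n\rho/(2\log(1/\rho))\geq n\rho^{1+\gamma}$ for large $t$. If $n<m$, then $n\rho<1$ and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
For the capacity, let $n\to\infty$ in Theorem~\ref{thm:main}. The negative statement for random strings is~\eqref{eq:conv} with $r=0$. For the positive statement, use Lemma~\ref{lem:inner} with $\gamma/7$ in place of $\gamma$, $L=\lfloor\log(1/\rho(t))\rfloor$, and $N=n$. A uniform string lies in the plain code with probability $1-o(1)$.
\end{proof}

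\begin{proof}[Proof of Corollary~\ref{cor:num}]
Let $L=\lceil2\log(n/r)\rceil$. By~\cite{OAI26a} and $O(L)$-fold repetition, $t=\exp(O((\log L)^3(\log\log L)^6))$ traces give $\Ov_t(u,v)\leq2^{-L}$ for distinct strings of equal length at most $L$. Maximum likelihood then satisfies~\eqref{eq:hyp}, so $\rho(t)\leq(r/n)^2$. Apply Theorem~\ref{thm:main}(a) with $\gamma=1/2$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Determine the decay of $\rho(t)$. Any new worst-case bound applies directly to the codes above.
\item Quantify the $o(1)$ in the exponent. Our proof gives no useful rate, and the degrees of our running times are very large.
\item Extend Theorem~\ref{thm:main} to channels that also insert and substitute symbols.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BKKM04} T. Batu, S. Kannan, S. Khanna, and A. McGregor. Reconstructing strings from random traces. SODA, 2004.
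\bibitem{CGMR19} M. Cheraghchi, R. Gabrys, O. Milenkovic, and J. Ribeiro. Coded trace reconstruction. arXiv:1903.09992.
\bibitem{BLS20} J. Brakensiek, R. Li, and B. Spang. Coded trace reconstruction in a constant number of traces. FOCS, 2020. arXiv:1908.03996.
\bibitem{HPPZ20} N. Holden, R. Pemantle, Y. Peres, and A. Zhai. Subpolynomial trace reconstruction for random strings and arbitrary deletion probability. arXiv:1801.04783.
\bibitem{Rub23} I. Rubinstein. Average-case to (shifted) worst-case reduction for the trace reconstruction problem. ICALP, 2023. arXiv:2207.11489.
\bibitem{MPV14} A. McGregor, E. Price, and S. Vorotnikova. Trace reconstruction revisited. ESA, 2014.
\bibitem{HL20} N. Holden and R. Lyons. Lower bounds for trace reconstruction. Ann. Appl. Probab., 2020. arXiv:1808.02336.
\bibitem{BVW26} A. Burudgunte, P. Valiant, and H. Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073.
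\bibitem{OAI26a} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem{OAI26b} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, github.com/openai/math, 2026.
\bibitem{Fre75} D. Freedman. On tail probabilities for martingales. Ann. Probab., 1975.
\bibitem{DOS17} A. De, R. O'Donnell, and R. Servedio. Optimal mean-based algorithms for trace reconstruction. STOC, 2017.
\bibitem{NP17} F. Nazarov and Y. Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. STOC, 2017.
\bibitem{MS13} A. Moitra and M. Saks. A polynomial time algorithm for lossy population recovery. FOCS, 2013.
\bibitem{CDLSS21} X. Chen, A. De, C. H. Lee, R. Servedio, and S. Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. SODA, 2021.
\bibitem{JP26} R. Jeong and F. Pernice. The random subsequence model and uniform codes for the deletion channel. arXiv:2604.07234.
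\bibitem{BK89} R. Burton and M. Keane. Density and uniqueness in percolation. Comm. Math. Phys., 1989.
\bibitem{KM59} S. Karlin and J. McGregor. Coincidence probabilities. Pacific J. Math., 1959.
\bibitem{Hub65} P. Huber. A robust version of the probability ratio test. Ann. Math. Statist., 1965.
\bibitem{Cov73} T. Cover. Enumerative source encoding. IEEE Trans. Inform. Theory, 1973.
\end{thebibliography}

\appendix
\section{The outer code}\label{app:outer}

For small $\eps$, we need a binary code with redundancy at most $\eps n$ that corrects $\eps^4n$ substitutions, with running time polynomial in $n$ uniformly in $\eps$. The construction is standard. If $\eps^4n<1$, no coding is needed. Otherwise let $b=\lceil\log n\rceil+1$ and view the message as symbols of $\mathbb F_{2^b}$.

If $b\leq\eps^{-2}$, use a Reed--Solomon code with $2\lfloor\eps^4n\rfloor$ parity symbols. Its redundancy is at most $3\eps^2n$.

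If $b>\eps^{-2}$, concatenate a Reed--Solomon code with a binary linear code of dimension $b$, both of rate $1-\eps/4$ up to rounding. By the Gilbert--Varshamov bound, the inner code can have relative distance $\eps^{3/2}$. It can be constructed greedily and decoded exhaustively in time $2^{O(b)}=\mathrm{poly}(n)$. Decoding the inner blocks and then the outer code corrects $\Omega(\eps^{5/2}n)\geq\eps^4n$ substitutions.

\end{document}
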